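\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,esint,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\Kb}{\overline{K}}
\renewcommand{\d}{\,\mathrm{d}}

\title[Odd functions with respect to the Simons cone]{Integro-differential operators and the Simons cone: a short proof of the positivity criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L_K$ be an integro-differential operator in $\R^{2m}$ with radial kernel $K$. On doubly radial functions which are odd with respect to the Simons cone, $L_K$ reduces to an operator on one side of the cone. Felipe-Navarro and Sanz-Perela proved that the reduced kernel is positive if $K(\sqrt{\cdot})$ is strictly convex, and that the converse holds for $C^2$ kernels.

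We give a short proof of this theorem. Sufficiency is Jensen's inequality at the four vertices of a rectangle. Necessity follows from a mean value inequality on an interval, and requires only upper semicontinuity of $K$. Independently, we give a short proof of their energy estimate for odd minimizers, which uses neither convexity of the kernel nor regularity theory.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the operators
$$
L_K w(x)=\mathrm{P.V.}\int_{\R^{2m}}\{w(x)-w(y)\}\,K(|x-y|)\d y
$$
acting on functions that are odd with respect to the Simons cone
$$
\mathscr{C}:=\{x=(x',x'')\in\R^m\times\R^m : |x'|=|x''|\}.
$$
The main examples of such functions are the saddle-shaped solutions of the Allen-Cahn equation $L_Ku=f(u)$, whose theory for general kernels is due to Felipe-Navarro and Sanz-Perela \cite{FS1,FS2}.

We keep their notation. Set $\ocal:=\{|x'|>|x''|\}$ and $x^\star:=(x'',x')$. A function $w$ is \emph{doubly radial} if it depends only on $|x'|$ and $|x''|$, and it is \emph{odd} if, moreover, $w(x^\star)=-w(x)$. Averaging with respect to the Haar measure of $O(m)^2=O(m)\times O(m)$, define
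\begin{equation}\label{Eq:Kbar}
\Kb(x,y):=\fint_{O(m)^2}K(|Rx-y|)\d R .
\end{equation}
As shown in \cite{FS1}, for doubly radial odd $w$ and $x\in\ocal$ one has
$$
L_Kw(x)=\int_\ocal\{w(x)-w(y)\}\{\Kb(x,y)-\Kb(x,y^\star)\}\d y+2w(x)\int_\ocal\Kb(x,y^\star)\d y .
$$
Hence a maximum principle in $\ocal$ is available as soon as
\begin{equation}\label{Eq:Positivity}
\Kb(x,y)>\Kb(x,y^\star)\quad\text{for all }x,y\in\ocal .
\end{equation}
This is the counterpart for the cone of the monotonicity condition used by Jarohs and Weth \cite{JW} for functions that are odd across a hyperplane.

The main theorem of \cite{FS1} (Theorem~1.1 there) characterizes \eqref{Eq:Positivity}. We prove it in the following form, which is stronger in that part (ii) was known for $K\in C^2$.

\begin{theorem}\label{Th:Main}
Let $m\geq1$, let $K:(0,+\infty)\to(0,+\infty)$ be measurable, and let $h(z):=K(\sqrt z)$.
\begin{enumerate}
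\item[(i)] If $h$ is strictly convex, then \eqref{Eq:Positivity} holds.
\item[(ii)] If \eqref{Eq:Positivity} holds and $K$ is upper semicontinuous (for instance, continuous), then $h$ is strictly convex.
\end{enumerate}
\end{theorem}

Two conventions should be mentioned. First, strict convexity is defined in \cite{FS1} through midpoints. This is equivalent to the usual notion, because measurable midpoint convex functions are continuous \cite{Si}. Second, $\Kb(x,y)$ may equal $+\infty$, and we set $K(0):=\limsup_{r\downarrow0}K(r)$. Any larger value would do, and the choice affects \eqref{Eq:Positivity} only if $m=1$ and $y$ lies in the orbit of $x$.

The proof of (i) in \cite{FS1} divides $O(m)^2$ into four regions and compares the integrands through a four-point inequality for convex functions. One appendix proves that inequality. Another checks its hypotheses in six cases and studies when equality occurs. For (ii), the argument is repeated on an interval where $h$ is concave, and smoothness is needed to find such an interval.

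We use the same symmetries that underlie those four regions, but in coordinates where they are just changes of sign. Then (i) follows from one algebraic identity, \eqref{Eq:Identity}, and one application of Jensen's inequality, with no cases to distinguish. For (ii) we only evaluate \eqref{Eq:Positivity} at points with $x''=y''=0$. The general principles involved are classical. That a convex function invariant under a group does not increase from an orbit to its convex hull is the basis of majorization theory; see Marshall and Proschan \cite{MP} for exchangeable random variables, and Eaton and Perlman \cite{EP} for reflection groups. The last step of (ii) is the maximum argument used in Schwarz's theorem on symmetric second derivatives. Averages over $O(4)^2$ also appear in the recent comparison principle of del Pino and Wei for fractional minimal graphs, outlined in \cite[Section~2.3]{dPW}; we have not compared the details of that argument with ours.

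The second main result of \cite{FS1} (Theorem~1.3 there) is a bound for the energy
$$
\ecal(w,\Omega):=\frac14\iint_{(\R^{2m})^2\setminus(\Omega^c)^2}|w(x)-w(y)|^2K(|x-y|)\d x\d y+\int_\Omega G(w)\d x .
$$
It also has a short proof, which is independent of Theorem~\ref{Th:Main}. We call $u$ an \emph{odd minimizer in $B_\rho$} if it minimizes $\ecal(\cdot,B_\rho)$ among the doubly radial odd functions in $L^2(\R^{2m})$ that vanish outside $B_\rho$.

\begin{theorem}\label{Th:Energy}
Let $\gamma\in(0,1)$ and let $K$ be measurable, with $0<K(r)\leq\Lambda r^{-2m-2\gamma}$. Let $G$ be continuous, with $G\geq G(\pm1)=0$. If $S\geq2$ and $u$ is an odd minimizer in $B_\rho$ with $\rho\geq S+1$, then
\begin{equation}\label{Eq:Energy}
\ecal(u,B_S)\leq
\begin{cases}
C\,S^{2m-2\gamma}&\text{if }\gamma<1/2,\\
C\,S^{2m-1}\log S&\text{if }\gamma=1/2,\\
C\,S^{2m-1}&\text{if }\gamma>1/2,
\end{cases}
\end{equation}
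where $C$ depends only on $m$, $\gamma$, $\Lambda$, and $\max_{[-1,1]}G$.
\end{theorem}

In \cite{FS1} this is proved by adapting the method of Savin and Valdinoci \cite{SV}. That proof uses the convexity of $h$, a matching lower bound on $K$, and interior Lipschitz estimates for $u$. We use instead a competitor that interpolates between $u$ and a truncated distance to the cone, of the type employed by Cabr\'e and Terra \cite{CT} for the Laplacian. The terms containing $u$ are then absorbed as in the proof of a Caccioppoli inequality (see \cite{Co} for the nonlocal setting).

Section~\ref{Sec:Kernel} contains the proof of Theorem~\ref{Th:Main}, followed by some remarks on nonsmooth kernels. Theorem~\ref{Th:Energy} is proved in Section~\ref{Sec:Energy}. No result of \cite{FS1} is used in either section.

\section{The kernel on doubly radial odd functions}\label{Sec:Kernel}

We first write $\Kb$ as an expectation, and then prove the two implications of Theorem~\ref{Th:Main}.

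\subsection{An expression for the averaged kernel}

Let $\alpha$ and $\beta$ be the first coordinates of two independent uniform points of $\Sph^{m-1}$. They have the same symmetric law in $[-1,1]$ and are nonzero almost surely. Given $x,y\in\R^{2m}$, write
$$
s=|x'|,\quad t=|x''|,\quad\sigma=|y'|,\quad\tau=|y''|,\quad c=|x|^2+|y|^2 .
$$
For $R=(R_1,R_2)$ we have $|Rx-y|^2=c-2R_1x'\cdot y'-2R_2x''\cdot y''$. Under the Haar measure, $R_1$ and $R_2$ are independent, and each sends a given unit vector to a uniform point of the sphere. Therefore
\begin{equation}\label{Eq:Expectation}
\Kb(x,y)=\E\,h(c-2s\sigma\alpha-2t\tau\beta).
\end{equation}
Replacing $y$ by $y^\star$ interchanges $\sigma$ and $\tau$.

\subsection{Sufficiency and necessity of convexity}

\begin{proposition}\label{Prop:Sufficient}
If $h$ is strictly convex, then \eqref{Eq:Positivity} holds.
\end{proposition}

\begin{proof}
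Let $\xi:=\alpha+\beta$ and $\eta:=\alpha-\beta$. Since $(\beta,\alpha)$ and $(-\alpha,-\beta)$ are distributed as $(\alpha,\beta)$, the four pairs $(\pm\xi,\pm\eta)$ have the same law. By \eqref{Eq:Expectation},
$$
\Kb(x,y)=\E\,h(c-p\xi-q\eta),\qquad\Kb(x,y^\star)=\E\,h(c-p_\star\xi-q_\star\eta),
$$
where $p,q:=s\sigma\pm t\tau$ and $p_\star,q_\star:=s\tau\pm t\sigma$. For $x,y\in\ocal$ we have $p\geq q>0$ and
\begin{equation}\label{Eq:Identity}
p^2-p_\star^2=q^2-q_\star^2=(s^2-t^2)(\sigma^2-\tau^2)>0 .
\end{equation}
Thus $(p_\star,q_\star)$ is interior to the rectangle with vertices $(\pm p,\pm q)$, and so it is a convex combination of them with positive weights $\lambda_{\pm\pm}$. As $(\xi,\eta)\neq(0,0)$ almost surely, the four numbers $c\pm p\xi\pm q\eta$ are not all equal, and strict convexity gives
\begin{equation}\label{Eq:Jensen}
h(c-p_\star\xi-q_\star\eta)<\sum_{i,j=\pm1}\lambda_{ij}\,h(c-ip\xi-jq\eta)\quad\text{almost surely.}
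\end{equation}
On the right, each of the four values of $h$ has expectation $\Kb(x,y)$. Taking expectations, we get $\Kb(x,y^\star)<\Kb(x,y)$.

It remains to note that these steps are legitimate. Since $|\xi|+|\eta|\leq2$ and $2p\leq c$, the arguments of $h$ on the right of \eqref{Eq:Jensen} lie in $[0,+\infty)$, where $h$ is strictly convex, possibly with $h(0)=+\infty$. The argument on the left lies in $[c-2p_\star,c+2p_\star]\subset(0,+\infty)$. Hence the left-hand side is bounded, and the inequality stays strict after integration.
\end{proof}

\begin{proposition}\label{Prop:Necessary}
If \eqref{Eq:Positivity} holds and $h$ is upper semicontinuous, then $h$ is strictly convex.
\end{proposition}

\begin{proof}
Given $0<r<c$, take $x,y\in\ocal$ with $t=\tau=0$ and $s,\sigma=\frac12(\sqrt{c+r}\pm\sqrt{c-r})$. Then $s^2+\sigma^2=c$ and $2s\sigma=r$. By \eqref{Eq:Expectation}, inequality \eqref{Eq:Positivity} reads
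\begin{equation}\label{Eq:Mean}
h(c)<\E\,h(c-r\alpha)\quad\text{for all }0<r<c .
\end{equation}
Let $0<a<b$ and let $\ell$ be the affine function that agrees with $h$ at $a$ and $b$. Since $\E\alpha=0$, the function $h-\ell$ also satisfies \eqref{Eq:Mean}. It attains its maximum over $[a,b]$, and \eqref{Eq:Mean} with $r$ small shows that no interior point is a maximum point. As $h-\ell$ vanishes at $a$ and $b$, we conclude that $h<\ell$ in $(a,b)$.
\end{proof}

These two propositions prove Theorem~\ref{Th:Main}. The following remarks are not needed for it.

\begin{remark}
In \cite[Remark~2.6]{FS1} it is left open whether \eqref{Eq:Positivity} holds for the kernel equal to $r^{-2m-2\gamma}$ for $r<1$ and to $(10r^{2m+2\gamma}-9)^{-1}$ for $r\geq1$. It does not: this kernel is continuous, and $h'$ jumps downwards at $1$.
\end{remark}

\begin{remark}
If $K$ is only locally integrable in $(0,+\infty)$, then \eqref{Eq:Positivity} still implies that $h$ agrees almost everywhere with a strictly convex function. Indeed, the derivation of \eqref{Eq:Mean} used no regularity. The averages $h_\varepsilon(c):=\int_0^1h(c+\varepsilon z)\d z$ are continuous and inherit \eqref{Eq:Mean}, so they are strictly convex. They converge to $h$ almost everywhere as $\varepsilon\downarrow0$. Convex functions with finite limits on a dense subset of an open interval converge on the whole interval to a convex function \cite[Theorem~10.8]{Ro}. This limit is not affine on any interval, since otherwise $h_\varepsilon$ would be affine on a smaller one for small $\varepsilon$.

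For $m\geq2$ one cannot omit ``almost everywhere''. In that case $\alpha$ has no atoms, so lowering $K$ at one point leaves $\Kb(x,y)$ unchanged for $x,y\in\ocal$, and it does not increase $\Kb(x,y^\star)$.
\end{remark}

\begin{remark}
For continuous $K$, it suffices in Proposition~\ref{Prop:Necessary} to assume \eqref{Eq:Positivity} for almost every $(x,y)$. By continuity, \eqref{Eq:Mean} then holds with $\leq$. Hence $h(z)+\varepsilon z^2$ satisfies \eqref{Eq:Mean} for every $\varepsilon>0$, and $h$ is convex. If $h$ were affine on an open interval $I$, both sides of \eqref{Eq:Positivity} would equal $h(c)$ on the nonempty open set of pairs $x,y\in\ocal$ with $(|x|\pm|y|)^2\in I$.
\end{remark}

\section{The energy estimate for odd minimizers}\label{Sec:Energy}

In this section we prove Theorem~\ref{Th:Energy}. We write $\delta v:=v(x)-v(y)$ and $\mathrm{d}\mu:=K(|x-y|)\d x\d y$, and we set
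$$
\Phi(S):=S^{2m-1}\int_0^{S+1}(1+z)^{-2\gamma}\d z ,
$$
which is bounded by the right-hand side of \eqref{Eq:Energy}. The competitor is built from
$$
\psi(x):=\max\{-1,\min\{1,|x'|-|x''|\}\},\qquad\zeta(x):=\min\{1,(S+1-|x|)_+\}.
$$

\begin{lemma}\label{Lemma:Profiles}
The set $N:=B_{S+1}\setminus(B_S\cap\{|\psi|=1\})$ satisfies $|N|\leq C\Phi(S)$, and
$$
\iint_{B_{S+1}\times\R^{2m}}\big(|\delta\psi|^2+|\delta\zeta|^2\big)\d\mu\leq C\Phi(S).
$$
\end{lemma}

\begin{proof}
Let $(g,d)$ be either $(\psi,|x'|-|x''|)$ or $(\zeta,|x|-S)$. In both cases $g$ and $d$ are $2$-Lipschitz, $|g|\leq1$, and $g$ is constant on each of the sets $\{d\geq1\}$ and $\{d\leq-1\}$. Thus $|\delta g|\leq2\min\{1,|x-y|\}$, and $\delta g=0$ if $|d(x)|\geq2$ and $|x-y|\leq|d(x)|/4$. The upper bound on $K$ then yields
$$
\int_{\R^{2m}}|\delta g|^2K(|x-y|)\d y\leq C(1+|d(x)|)^{-2\gamma}.
$$
Polar coordinates, in each factor $\R^m$ in the first case and in $\R^{2m}$ in the second, give
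$$
\int_{B_{S+1}}(1+|d(x)|)^{-2\gamma}\d x\leq C\Phi(S).
$$
This proves the integral bound. It also bounds $|N|$, since at every point of $N$ one of the two functions $d$ satisfies $|d|\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:Energy}]
Note that $\ecal(u,B_\rho)\leq\ecal(0,B_\rho)<+\infty$. The truncation $v:=\max\{-1,\min\{1,u\}\}$ is an admissible competitor, with $G(v)\leq G(u)$ and $|\delta v|\leq|\delta u|$. The last inequality is strict if $|u(x)|>1$ and $y\notin B_\rho$. Since $K>0$, minimality forces $|u|\leq1$ almost everywhere.

Now let $w:=(1-\zeta^2)u+\zeta^2\psi$. This function is doubly radial and odd, $|w|\leq1$, $w=\psi$ in $B_S$, and $w=u$ outside $B_{S+1}$. With $\theta:=\frac12\{\zeta^2(x)+\zeta^2(y)\}\in[0,1]$, we have
$$
\delta w=(1-\theta)\,\delta u+\theta\,\delta\psi+\frac{(\psi-u)(x)+(\psi-u)(y)}{2}\,\delta(\zeta^2).
$$
The last term is at most $2(\zeta(x)+\zeta(y))|\delta\zeta|\leq4\sqrt\theta\,|\delta\zeta|$ in absolute value. The Cauchy-Schwarz inequality with the unit vector $(\sqrt{1-\theta},\sqrt\theta)$ gives
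$$
|\delta w|^2\leq(1-\theta)|\delta u|^2+\big(\sqrt\theta\,|\delta\psi|+4|\delta\zeta|\big)^2 .
$$
The last square is symmetric in $(x,y)$ and vanishes if $x,y\notin B_{S+1}$. By Lemma~\ref{Lemma:Profiles}, its $\mu$-integral is at most $C\Phi(S)$. Moreover $G(w)=0$ in $B_{S+1}\setminus N$, so $\int_{B_{S+1}}G(w)\d x\leq C\Phi(S)$.

Insert these bounds in $\ecal(u,B_\rho)\leq\ecal(w,B_\rho)$. After cancelling the finite terms $\frac14\iint(1-\theta)|\delta u|^2\d\mu$ and $\int_{B_\rho\setminus B_{S+1}}G(u)\d x$, we obtain
$$
\frac14\iint_{(\R^{2m})^2}\theta\,|\delta u|^2\d\mu+\int_{B_{S+1}}G(u)\d x\leq C\Phi(S).
$$
Since $\theta\geq1/2$ whenever $x$ or $y$ belongs to $B_S$, the left-hand side is at least $\frac12\ecal(u,B_S)$.
\end{proof}

\end{document}
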